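\documentclass{amsart}
\usepackage{amssymb}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\LL{{\mathbb L}}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\title[Sharp equivalence of ensembles]{A sharp entropy bound for the equivalence of ensembles in closed queueing networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For closed Jackson networks with arbitrary capacities and nondecreasing service rates, the stationary state of a set of nodes is compared with its grand canonical approximation. The relative entropy is shown to be at most the grand canonical variance of the set divided by that of its complement. Nothing is assumed about the size, the loads or the phase of the network, and the constant $1$ is optimal. When the variance ratio is at most $2$, the service rates inside the set may be arbitrary, and the bound is then the exact worst case. We also bound the total variation distance and the relative error on single probabilities with optimal constants, and characterize equivalence of ensembles when the total variance diverges. The results are applied to the failure rate of bike-sharing systems.
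\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A bike-sharing system fails its users when they meet an empty station or a full one. To choose the fleet size and the number of docks, one needs the probabilities of these events. In the usual models the bikes are the customers of a closed Jackson network whose nodes are stations and routes. The stationary state is then a family of independent variables conditioned on their sum (the canonical ensemble). In practice the conditioning is dropped, and the variables are tuned so that their sum has the right mean (the grand canonical ensemble). This paper determines how large the resulting error can be.

\smallskip
The classical justification of this step, going back to Khinchin \cite{Kh}, is a local limit theorem. Inhomogeneous networks with infinite capacities were studied by Malyshev and Yakovlev \cite{MY} and by Fayolle and Lasgouttes \cite{FL}. Our starting point is the work of Fricker and Tibi \cite[Theorems 4.1 and 4.2]{FT}, on networks of single server and infinite server nodes. They prove that the canonical and grand canonical probabilities of a fixed configuration on finitely many nodes are asymptotically equivalent. Besides conditions on the total variance and on the observed nodes, they require that the single server nodes have either loads bounded away from $1$ or uniformly bounded capacities. No rate is given.

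Related results exist for conditioned sums in general. Diaconis and Freedman \cite{DF} found sharp asymptotic rates in total variation for identically distributed variables, and Rabenoro \cite{Ra} treated different distributions under regularity assumptions. Cator and Ferrari \cite{CF} obtained weak convergence for a fixed sequence of log-concave laws, under a condition excluding condensation. Explicit entropy bounds are known in the exchangeable case of sampling without replacement; see \cite{JGK} and the references there.

\smallskip
We replace the local limit theorem by an inequality. Let $A$ be a set of nodes, $\sigma_A^2$ the grand canonical variance of its population, and $D_A$ the relative entropy between the two ensembles restricted to $A$. Our main result, Theorem \ref{main}, gives
\begin{equation}\label{intro}
D_A\ \le\ \sigma_A^2\,/\,\sigma_{A^c}^2
\end{equation}
in every network with nondecreasing service rates. Loads, capacities and numbers of servers are unrestricted, so the total population need not be close to Gaussian in the grand canonical ensemble. The constant $1$ cannot be lowered, even for three stations of finite capacity. The same theorem bounds the relative error on individual probabilities. This removes from the theorems of \cite{FT} both the subcriticality and the bound on capacities. A converse, Theorem \ref{converse}, shows that in networks of large variance the ratio in \eqref{intro} must vanish for equivalence to hold, unless one node alone absorbs the fluctuations of all the others.

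If the ratio is at most $2$, then \eqref{intro} holds for arbitrary service rates inside $A$, and in this class it is optimal for each value of the ratio. For arbitrary rates and a ratio between $2$ and $3$ we obtain a weaker bound and do not determine the worst case.

\smallskip
The proof uses the method of degrees of freedom of Fradelizi and Gu\'edon \cite{FG}, in the discrete form of \cite{JMNS}, together with pointwise estimates on log-concave sequences. The first of these refines a lattice version of Fradelizi's inequality $\max f\le e f(\text{mean})$ \cite{Fr}. Variance bounds in terms of the mass at one point appear in \cite{GMPP}, and the flatness of log-concave laws below the scale of their standard deviation is used in \cite{Ku}.

Section \ref{sec2} presents the inequalities for two random variables. Section \ref{sec3} recalls the networks. The error bounds, their optimality and the converse are in Section \ref{sec4}, and bike-sharing is treated in Section \ref{sec5}. The pointwise estimates are proved in the Appendix.

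\section{An entropy inequality}\label{sec2}

Let $\LL$ be a translate of $\Z$. A probability mass function $f$ on $\LL$ is \emph{log-concave} if its support is an interval of $\LL$ and $f(x)^2\ge f(x-1)f(x+1)$ for all $x$. A \emph{kink} is a point $x$ with $f(x)^2>f(x-1)f(x+1)>0$. Log-concave laws have exponential tails and are stable under convolution. We use two further facts from \cite[Theorem 1.1 and Proposition 3.1]{BMM}: if $f$ is log-concave with variance $v$, then
\begin{equation}\label{bmm}
\max f\le (v+\tfrac14)^{-1/2},\qquad -\sum f\log f\le \tfrac12\log\big(2\pi e(v+\tfrac1{12})\big).
\end{equation}

In this section $X$ and $Z$ are independent \emph{centered} random variables with values in $\LL$. The variable $Z$ has a log-concave mass function $f$ and variance $v>0$. The variable $X$ is only assumed to satisfy $\P(X=Z)>0$ and
\[R:=\Var X/v<\infty.\]
The law of $X$ given $X=Z$ has, with respect to the law of $X$, density and relative entropy
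\[L(x)=\frac{f(x)}{\E f(X)},\qquad D=\E\big(L(X)\log L(X)\big).\]

\begin{theorem}\label{entropy} {\bf (Entropy inequality)}

(i) If $R\le2$, then $D\le R$. If $2<R<3$, then $D\le2-\log(3-R)$.

(ii) If $X$ is log-concave, then $L\le\sqrt{2\pi e(1+R)}$ and $D\le R$, whatever the value of $R$.
\end{theorem}

\begin{theorem}\label{ratio} {\bf (Relative error)}

If $x\in\LL$ and $\varepsilon:=|x|\sqrt{2/v}+\sqrt{2R}<1$, then $1-\varepsilon\le L(x)\le(1-\varepsilon)^{-1}$.
\end{theorem}

Extend $\log f$ affinely between consecutive points of the support, and by $-\infty$ outside its convex hull. The extension is concave and is finite near $0$. Put
\[F=f/f(0),\qquad \psi(u)=(1-u)e^u,\qquad G=\psi(\log F)=F-F\log F,\]
with $\psi(-\infty)=0$. Both theorems come from lower bounds on $G$, which are proved in the Appendix.

\begin{prop}\label{one}
For all $x\in\LL$, $\ G(x)\ge\max(0,1-x^2/v)$.
\end{prop}

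\begin{prop}\label{two}
Suppose that $f$ has finite support and at most one kink. If $-s<0<t$ are points of $\LL$ and $r:=st/v<3$, then
\begin{equation}\label{twopoint}
t\,G(-s)+s\,G(t)\ge(s+t)e^{-r}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{entropy}]
(i) Let $\phi(r)=e^{-r}$ for $r\le2$ and $\phi(r)=e^{-2}(3-r)_+$ for $r\ge2$. This function is convex and at most $e^{-r}$. For $R<3$ we must show that $D\le-\log\phi(R)$, that is,
\[\Phi(f):=\E\big(f(X)\log f(X)\big)-\E f(X)\log\E f(X)+\E f(X)\log\phi(R)\le0.\]

Suppose first that $f$ is as in Proposition \ref{two}. The law of $X$ is a mixture of the point mass at $0$, where $G=1$, and of centered laws on pairs $\{-s,t\}$, which have variance $st$. (The weight of a pair is $(s+t)\P(X=-s)\P(X=t)/\E X_+$.) Proposition \ref{two}, the bound $G\ge0$ and Jensen's inequality give $\E G(X)\ge\phi(R)>0$. Hence $c=\E F(X)$ is positive, and since $\psi\le1$,
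\[\phi(R)\le\E G(X)=c(1-\log c-D)=e^{-D}\psi(D+\log c)\le e^{-D}.\]

Next let $f$ have finite support $I$. The log-concave laws carried by $I$ with mean $0$ and variance $v$ form a compact set, and $\Phi$ is continuous and convex. Among the maximizers of $\Phi$ on this set, choose one, $f_*$, with the largest $\sum f_*^2$. Suppose it has two kinks $y_1,y_2$. The functions $1,x,(x-y_1)_+,(x-y_2)_+$ are linearly independent on its support, so a nonzero combination $h$ of them satisfies $\sum x^ih(x)f_*(x)=0$ for $i=0,1,2$. For small $\delta$, both $(1\pm\delta h)f_*$ are log-concave: the inequality is strict at $y_1$ and $y_2$, and around any other point the factor is affine. By convexity both are maximizers, and one has a larger sum of squares. This contradiction shows that $f_*$ has at most one kink, so $\Phi(f)\le\Phi(f_*)\le0$.

For general $f$, let $f_n$ be the centered law proportional to $f(x)e^{\delta_nx}{\bf1}_{|x|\le n}$. As $f$ has exponential tails, $\delta_n\to0$, and $f_n\to f$ pointwise with convergence of variances. The inequality passes to the limit by bounded convergence.

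(ii) The variable $X-Z$ is centered and log-concave on $\Z$. Applying Jensen's inequality to the concave extension of the logarithm of its mass function shows that $-\log\P(X=Z)$ is at most its entropy. By \eqref{bmm},
\[L^2\le2\pi e\,\frac{(1+R)v+1/12}{v+1/4}\le2\pi e(1+R).\]
Since $6\pi<e^3$, the right-hand side is at most $e^{2R}$ when $R\ge2$, and then $D\le R$. The case $R\le2$ is (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ratio}]
Taylor's formula gives $1-G\ge(F-1)^2/(2\max(1,F))$, and $1-G\ge(\log F)^2/2$ where $F\ge1$. Moreover $G\ge0$ means $F\le e$. With $\delta(y)=|y|\sqrt{2/v}$, Proposition \ref{one} therefore yields
\[1-\delta\le F\le\min(e^{\delta},1+2\delta)\quad\text{on }\LL.\]
By log-concavity, $F$ exceeds $1$ on at most one side of $0$. As $\E X_+=\E X_-=\E|X|/2$, we get $|\E F(X)-1|\le\E\delta(X)\le\sqrt{2R}$. Hence
\[\frac{1-\delta(x)}{1+\sqrt{2R}}\le L(x)\le\frac1{(1-\delta(x))(1-\sqrt{2R})},\]
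which implies the statement.
\end{proof}

\section{Closed Jackson networks with capacities}\label{sec3}

Consider $N$ nodes with capacities $1\le c_j\le\infty$ and $M$ customers, where $0<M<\sum c_j$. Node $j$ serves at rate $g_j(k)>0$ when it holds $k\ge1$ customers, and $(\theta_j)$ is a positive invariant vector of the routing. We take as given the stationary law
\begin{equation}\label{product}
\P(\xi=n)\ \propto\ \prod_{j=1}^N\frac{\theta_j^{n_j}}{g_j(1)\cdots g_j(n_j)}\qquad\Big(0\le n_j\le c_j,\ \sum n_j=M\Big).
\end{equation}
It holds for infinite capacities, for blocking with reversible routing, and for the rerouting procedures of \cite{EF} and \cite[Theorem 3.2]{FT}. Nothing else about the dynamics is used.

The \emph{free variables} $\eta_1,\dots,\eta_N$ are independent, with
\[\P(\eta_j=k)\ \propto\ \frac{(\gamma\theta_j)^k}{g_j(1)\cdots g_j(k)}\quad(0\le k\le c_j),\]
where $\gamma$ is chosen so that $\sum\E\eta_j=M$. Then \eqref{product} is the law of $\eta$ given $\sum\eta_j=M$.

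Call node $j$ \emph{monotone} if $g_j$ is nondecreasing, or equivalently if $\eta_j$ is log-concave. The network is monotone if all its nodes are. A node with any number of identical servers and any capacity is monotone. For a single server of rate $\mu_j$, the variable $\eta_j$ is geometric, truncated at $c_j$, with \emph{load} $\rho_j=\gamma\theta_j/\mu_j$. For infinitely many servers and infinite capacity it is Poisson.

The total mean is continuous and increasing in $\gamma$ \cite[Lemma 4.1]{FT}. In a monotone network it takes the value $M$. Indeed, if all the normalizing series are entire, it tends to $\sum c_j$. Otherwise, at the smallest radius of convergence, some node of infinite capacity has nondecreasing weights, so its mean tends to infinity. For other networks we assume that $\gamma$ exists and that the variances are finite.

For a nonempty proper subset $A$ of the nodes, set
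\[m_A=\sum_{j\in A}\E\eta_j,\quad\sigma_A^2=\sum_{j\in A}\Var\eta_j,\quad b^2=\sigma_A^2+\sigma_{A^c}^2,\quad R_A=\frac{\sigma_A^2}{\sigma_{A^c}^2}.\]
Let $D_A$ be the relative entropy of $\xi_A=(\xi_j)_{j\in A}$ with respect to $\eta_A$, and let $d_A=\sup_B|\P(\xi_A\in B)-\P(\eta_A\in B)|$. Both increase with $A$.

\section{Equivalence of ensembles}\label{sec4}

\subsection{Error bounds.}
Write $|n|=\sum_{j\in A}n_j$ for a configuration $n$ on $A$.

\begin{theorem}\label{main}
Assume that the nodes outside $A$ are monotone.
\begin{enumerate}
\item If the nodes of $A$ are monotone too, then
\[D_A\le\min\Big(R_A,\ \tfrac12\log\big(2\pi e(1+R_A)\big)\Big).\]
\item For arbitrary rates in $A$, $\ D_A\le R_A$ if $R_A\le2$, and $d_A\le\sqrt{R_A/2}$ always.
\item For arbitrary rates in $A$, if $n$ respects the capacities and
\[\varepsilon:=\sqrt2\ \frac{\big||n|-m_A\big|+\sigma_A}{\sigma_{A^c}}<1,\qquad\text{then}\qquad1-\varepsilon\le\frac{\P(\xi_A=n)}{\prod_{j\in A}\P(\eta_j=n_j)}\le\frac1{1-\varepsilon}.\]
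\end{enumerate}
\end{theorem}

\begin{proof}
Take $X=\sum_{j\in A}\eta_j-m_A$ and $Z=m_{A^c}-\sum_{j\notin A}\eta_j$. These variables are independent and centered, and both take values in $\Z-m_A$ because $m_A+m_{A^c}=M$. The variable $Z$ is log-concave, and so is $X$ in case (1). Since $\{X=Z\}=\{\sum\eta_j=M\}$,
\[\P(\xi_A=n)=\P(\eta_A=n)\,L(|n|-m_A).\]
Thus $D_A=D$ and $R_A=R$, and Theorems \ref{entropy} and \ref{ratio} apply. The bound on $d_A$ follows from Pinsker's inequality $2d_A^2\le D_A$ if $R_A\le2$, and is trivial otherwise.
\end{proof}

If some nodes outside $A$ are not monotone, one can bound $D_A$ and $d_A$ by adding these nodes to $A$. For a sequence of networks indexed by $N$, we obtain the following.

\begin{cor}\label{limit}
For monotone networks, sets $A_N$ and configurations $n^N$ on $A_N$ respecting the capacities, the condition $1+m_{A_N}+|n^N|=o(b_N)$ implies
\[\P(\xi_{A_N}=n^N)\Big/\prod_{j\in A_N}\P(\eta_j=n^N_j)\longrightarrow1.\]
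\end{cor}

\begin{proof}
By Lemma \ref{variance}, $\sigma_A^2\le m_A(m_A+1)$, so $\varepsilon\to0$ in Theorem \ref{main}.
\end{proof}

The hypotheses of either Theorem 4.1 or Theorem 4.2 of \cite{FT} imply this condition for fixed $A$ and $n$. Their bounds on loads or capacities, which concern the whole network, are no longer needed.

\subsection{Optimality.}

\begin{prop}\label{sharp}
(i) For every $R>0$ there are two-node networks, with $A=\{1\}$ and a single server at node $2$, such that $R_A\to R$ and $D_A\to R$.

(ii) For three single server nodes of finite capacity, none of the quantities $R_A$, $\sqrt{R_A/2}$ and $\varepsilon$ in the bounds of Theorem \ref{main} can be multiplied by a constant smaller than $1$.
\end{prop}

\begin{proof}
(i) Let $w=R/(1+R)$. Give $\eta_1$ the masses $1-w$, $we^{-1-R}$ and $w(1-e^{-1-R})$ at $0$, $M$ and $M+1$. Let $\eta_2$ be geometric with mean $M-\E\eta_1\sim M/(1+R)$. As $M\to\infty$, we have $R_A\to R$ and $\P(\eta_2=M)/\P(\eta_2=0)\to e^{-1-R}$. So $\xi_1$ equals $0$ and $M$ with limiting probabilities $1-w$ and $w$, and $D_A\to w(1+R)=R$. For each $M$, an arbitrarily small perturbation makes the law of $\eta_1$ positive on $\{0,\dots,M+1\}$. It is then a free law, with $g_1(k)$ proportional to $\P(\eta_1=k-1)/\P(\eta_1=k)$.

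(ii) Take capacities $1,c,c$, with $M=c+1$ and $A=\{1\}$. Given $0<p<1<a$ and large $c$, choose the loads so that $\E\eta_1=p$, $\E\eta_2=a$ and $\E(c-\eta_3)=a+p-1$. As $c\to\infty$, the variables $\eta_2$ and $c-\eta_3$ converge, with their moments, to independent geometric variables. The difference $W$ of these limits satisfies $\P(W=0)/\P(W=1)=1+1/a$. Hence
\[\frac{\P(\xi_1=1)}{\P(\eta_1=1)}\to\frac{a+1}{a+p},\qquad\sigma_{A^c}^2\to a(a+1)+(a+p-1)(a+p).\]
Now let $a\to\infty$. For $p=1/2$ we get $d_A\sim1/(4a)$ and $D_A\sim1/(8a^2)\sim R_A$. For $p=1/a$ and $n=1$, the relative error and $\varepsilon$ are both equivalent to $1/a$.
\end{proof}

\begin{rem}
Some restriction on $R_A$ is necessary when the rates in $A$ are arbitrary. Let $\eta_2$ be uniform on $\{0,\dots,2c\}$, and let $\eta_1$ be symmetric on $\{0,\dots,2c+2\}$. As the mass of $\eta_1$ moves to the two endpoints, $D_{\{1\}}\to\infty$ while $R_{\{1\}}\to3(c+1)/c$.
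\end{rem}

\subsection{A converse.}
The condition $\sigma_A=o(b)$ is not always necessary. For two single servers of load $1$ and capacity $M$, the variables $\xi_1$ and $\eta_1$ are both uniform. The next theorem shows that every exception is caused by one node.

\begin{theorem}\label{converse}
Consider monotone networks with $b_N\to\infty$, and sets $A_N$ with $\liminf\sigma_{A_N}/b_N>0$. Then $d_{A_N}\to0$ if and only if there are nodes $j_N\notin A_N$ such that $d_{\{j_N\}^c}\to0$.

If this holds and every free variable is Poisson or (truncated) geometric, then for large $N$ the variable $\eta_{j_N}$ is geometric truncated at a finite $c_{j_N}$, with $c_{j_N}\to\infty$ and $c_{j_N}\log\rho_{j_N}\to0$.
\end{theorem}

\begin{proof}
Sufficiency holds because $d_A$ increases with $A$. For necessity, choose $j_N\notin A_N$ minimizing $d_{\{j\}^c}$. It is enough to reach the conclusion along a subsequence of any given subsequence.

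Split $A_N^c$ greedily into a bounded number of blocks, each of which is a singleton or has variance at most $b_N^2/5$. We may assume that the number of blocks is constant, and that the centered free populations of the blocks and of $A_N$, divided by $b_N$, converge in law. For a union $C$ of these sets, let $Y_C$ be the limit. We use standard properties of such limits, which follow from uniform exponential tails, \eqref{bmm} and the convergence of concave functions. Variances converge, and $Y_C$ either is $0$ or has a log-concave density $q_C$. In the second case the rescaled mass functions converge to $q_C$ boundedly, and locally uniformly away from the ends of its support.

Call a union $C$ of blocks \emph{absorbing} if $d_{C^c}\to0$. Since $C^c\supset A_N$, the variable $-Y_{C^c}$ has a density. Let $I_C$ be the interior of its support. We claim that
\begin{equation}\label{flat}
C\text{ is absorbing}\iff Y_C\ne0\text{ and }q_C\text{ is constant on }I_C.
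\end{equation}
If $Y_C=0$, the density of $\xi_C$ with respect to $\eta_C$ is bounded by Theorem \ref{entropy}(ii). The canonical population of $C$, and hence that of $C^c$, then fluctuates by $o(b_N)$, so $C$ is not absorbing. If $Y_C\ne0$, put $Q=q_C(-Y_{C^c})$. Then $\E Q>0$, as $0$ is interior to both supports, and $2d_{C^c}\to\E|Q/\E Q-1|$. This proves \eqref{flat}.

Let $C$ be absorbing and let $l$ be the length of $I_C$. Then $1-\Var Y_C\le l^2/4$. The log-concave density $q_C$ is maximal on $I_C$, so $q_C\le1/l$ and $\Var Y_C\ge l^2/12$. Thus $\Var Y_C\ge1/4$, and an absorbing block is a singleton for large $N$. As $A_N^c$ is absorbing, it remains to show that if a disjoint union $C=C_1\cup C_2$ is absorbing, then so is $C_1$ or $C_2$.

This is clear if $Y_{C_1}$ or $Y_{C_2}$ is $0$. Otherwise let $q_{C_i}=e^{-V_i}$ have open support $(\alpha_i,\omega_i)$. The sections $x\mapsto q_{C_1}(x)q_{C_2}(y-x)$, $y\in I_C$, all have the same integral. We use the equality case of the Pr\'ekopa--Leindler inequality \cite{Du}: if $h_0,h_{1/2},h_1$ are probability densities with $h_{1/2}(\frac{x+x'}2)^2\ge h_0(x)h_1(x')$, then $h_i=h_0(\cdot-ia)$ a.e.\ for some $a$. So the section at $y$ is the section at $0$ translated by $\beta y$, for a constant $\beta$. Let $J$ be the open support of the section at $0$. For $x\in J$, the sum
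\[V_1(x+\beta y)+V_2((1-\beta)y-x)\]
is constant in $y\in I_C$, so both convex terms are affine in $y$.

If $\beta\notin\{0,1\}$, it follows that the section at $0$ is log-affine on $J$, and $J$ must have a finite endpoint. But the endpoints of the section at $y$ are $\max(\alpha_1,y-\omega_2)$ and $\min(\omega_1,y-\alpha_2)$, which cannot move at speed $\beta$. After exchanging $C_1$ and $C_2$ if needed, we thus have $\beta=0$. The endpoints do not move, so $J=(\alpha_1,\omega_1)$, and $V_2$ is constant on $I_C-J=I_{C_2}$. By \eqref{flat}, $C_2$ is absorbing.

For the last assertion, apply \eqref{flat} to $C=\{j_N\}$. A nondegenerate limit of Poisson laws is Gaussian, and one of (truncated) geometric laws is log-affine on its support. Among these, only the uniform density is constant on an interval where it is positive. Convergence to it forces $b_N\log\rho_{j_N}\to0$ and $c_{j_N}$ to be of order $b_N$.
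\end{proof}

The exceptional node cannot exist if the single server capacities are all infinite or uniformly bounded. Applying Theorem \ref{converse} along subsequences gives the following.

\begin{cor}
Consider networks of single server nodes, with capacities all infinite or uniformly bounded, and infinite server nodes of infinite capacity. If $b_N\to\infty$, then whatever the loads,
\[d_{A_N}\to0\iff D_{A_N}\to0\iff\sigma_{A_N}=o(b_N).\]
\end{cor}

\section{Application to bike-sharing systems}\label{sec5}

We use the model of \cite{GX} with finite stations and product-form rerouting, as in \cite[Section 5.2]{FT}. Station $j$ is a single server of rate $\mu_j$. A bike leaving $i$ takes route $[ij]$ with probability $q_{ij}$, and this route is an infinite server node of rate $\mu_{[ij]}$. Let $\nu$ be the invariant probability of $(q_{ij})$. The station loads and the Poisson parameters of the routes are
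\[\rho_j=\frac{\gamma\nu_j}{2\mu_j},\qquad\lambda_{[ij]}=\frac{\gamma\nu_iq_{ij}}{2\mu_{[ij]}}.\]
Put $\Lambda=\sum\lambda_{[ij]}$. The total failure rate, and the approximation of it proposed in \cite{FT}, are
\[\tau=\sum_j\mu_j\P(\xi_j=0)+\sum_{[ij]}\mu_{[ij]}\E\big(\xi_{[ij]}{\bf1}_{\xi_j=c_j}\big),\qquad\widehat\tau=\sum_j\mu_j\frac{1+\rho_j^{c_j+1}}{\sum_{k=0}^{c_j}\rho_j^k}.\]

\begin{cor}
(i) Let $A$ consist of $k$ stations of capacity at most $C$, and of routes carrying a fraction $\delta<1$ of $\Lambda$. Then
\[2d_A^2\le D_A\le\frac{\delta+kC^2/(4\Lambda)}{1-\delta}.\]

(ii) If all stations have capacity at most $C$ and $\varepsilon:=(3C+2)/\sqrt{2\Lambda}<1$, then $1-\varepsilon\le\tau/\widehat\tau\le(1-\varepsilon)^{-1}$.
\end{cor}

\begin{proof}
For (i), use $\sigma_A^2\le\delta\Lambda+kC^2/4$ and $\sigma_{A^c}^2\ge(1-\delta)\Lambda$. For (ii), let $L_j$ be the density associated with $A=\{j\}$. Then $\P(\xi_j=0)=\P(\eta_j=0)L_j(-\E\eta_j)$. The Poisson identity $n\P(\eta_{[ij]}=n)=\lambda_{[ij]}\P(\eta_{[ij]}=n-1)$ gives
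\[\E\big(\xi_{[ij]}{\bf1}_{\xi_j=c_j}\big)=\lambda_{[ij]}\P(\eta_j=c_j)\,L_j(c_j+1-\E\eta_j).\]
Since $\sum_i\mu_{[ij]}\lambda_{[ij]}=\mu_j\rho_j$, replacing each $L_j$ by $1$ turns $\tau$ into $\widehat\tau$. Theorem \ref{ratio} applies with $|x|\le C+1$, $\Var X\le C^2/4$ and $v\ge\Lambda$.
\end{proof}

Suppose, as in \cite[Corollary 5.2]{FT}, that the capacities are at most $C$, that all rates lie in $[\mu_-,\mu_+]$, and that each of the $J_2$ routes has $\nu_iq_{ij}=O(1/J_2)$. From $\E\eta_j\le C\rho_j$ we get $M\le(1+C\mu_+/\mu_-)\Lambda$. So any $o(M)$ stations and $o(J_2)$ routes are asymptotically independent in relative entropy, and $\tau/\widehat\tau=1+O(M^{-1/2})$. No upper bound on $M$ is required.

\section{Appendix}\label{secA}

We keep the notation of Section \ref{sec2}. Replacing $Z$ by $-Z$ is called reflection. For $\lambda>0$ let $a_\lambda=1/(e^\lambda-1)$. With $a=a_\lambda$,
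\begin{equation}\label{geo}
\begin{gathered}
\sum_{j\ge0}(x+j)e^{-\lambda j}=(a+1)(x+a),\\
\frac1{\lambda^2}-\frac1{12}\le a(a+1)\le\frac1{\lambda^2},\qquad\frac1\lambda\le a+\frac12\le\frac1\lambda+\frac\lambda8.
\end{gathered}
\end{equation}
Indeed $a(a+1)=(2\sinh\frac\lambda2)^{-2}$, power series give $(1-y^2/3)\sinh^2y\le y^2\le\sinh^2y$, and $(a+\frac12)^2=a(a+1)+\frac14$. We also use
\begin{equation}\label{psi}
1-\psi(u)=u^2\int_0^1ye^{uy}\,dy.
\end{equation}

\begin{lemma}\label{variance}
Let $U$ be log-concave on $\N$ with mean $\ell$. Then $\Var U\le\ell(\ell+1)$. If $U\le K$ for an integer $K\ge1$, then $\Var U\le\frac{K+2}{3K}\,\ell(K-\ell)$.
\end{lemma}

\begin{proof}
Assume that $U$ is not constant, and compare its law with the geometric law, on $\N$ or on $\{0,\dots,K\}$, of the same mean. By log-concavity the difference of the mass functions is nonnegative on an interval and negative outside. Summing it against a quadratic with the opposite signs shows that the geometric law has the larger variance (see \cite[Section 3]{JMNS} for this classical argument). This gives the first bound, and reduces the second to $\P(U=i)\propto q^i$.

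With $U'$ an independent copy, $6K\Var U-2(K+2)\ell(K-\ell)=\E\,\Pi(U,U')$, where
\[\Pi(i,j)=3K(i-j)^2-(K+2)\big(K(i+j)-2ij\big).\]
Let $\pi_n$ be the sum of $\Pi(i,j)$ over $0\le i,j\le K$ with $i+j=n$. For $n\le K$,
\[\pi_n=\pi_{2K-n}=\tfrac13n(n+1)\big((4K+2)n-3K^2-K-2\big).\]
Also $\sum\pi_n=0$, since the uniform law gives equality in the lemma. So for some $n_0$, we have $\pi_n\ge0$ when $|n-K|\le n_0$ and $\pi_n\le0$ otherwise. Therefore
\[\sum\pi_nq^{n-K}=\sum\pi_n\big(\cosh((n-K)\log q)-\cosh(n_0\log q)\big)\le0.\qedhere\]
\end{proof}

For $x\in\LL$ define $T(x)=\sum_{z\ge x}zF(z)=-\sum_{z<x}zF(z)\ge0$, with sums over $\LL$.

\begin{lemma}\label{cut}
For all $x\in\LL$, $\ \big(v-x(x-1)\big)\max\big(F(x-1),F(x)\big)\le2T(x)$.
\end{lemma}

\begin{proof}
Let $p=\P(Z\ge x)=1-p'$, $m=\E(Z-x\mid Z\ge x)$ and $m'=\E(x-1-Z\mid Z<x)$, an undefined mean being $0$. Put $\Delta=m+m'+1$. Centering gives $m=p'\Delta-x$ and $m'=p\Delta+x-1$, so $f(0)T(x)=pp'\Delta$. By Lemma \ref{variance} on each side,
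\[v\le pm(m+1)+p'm'(m'+1)+pp'\Delta^2=x(x-1)+2pp'\Delta^2.\]
Now sum $f(x)f(x+i+j)\le f(x+i)f(x+j)$ over $i,j\ge0$, and then over $i,j\le-1$. This gives $f(x)(m+1)\le p$ and $f(x)m'\le p'$, so $f(x)\Delta\le1$. By reflection $f(x-1)\Delta\le1$, and the lemma follows.
\end{proof}

\begin{lemma}\label{slope}
Let $\lambda>0$, $s\ge0$, $-s\in\LL$ and $u=\lambda s$. Suppose that $F(-s)=e^u$ and that all terms of $d=\sum_{x\ge-s}x\big(e^{-\lambda x}-F(x)\big)$ are nonnegative. Then
\[\lambda^2d\le\psi(u),\qquad u\le1,\qquad\lambda^2v\le u^2+2e^{-u}\big(\psi(u)-\lambda^2d\big).\]
Moreover, for every $f$, the one-sided slopes of $\log F$ at $0$ are at most $\sqrt{2/v}$ in absolute value.
\end{lemma}

\begin{proof}
By \eqref{geo},
\[0\le T(-s)=e^u(a_\lambda+1)(a_\lambda-s)-d\le\psi(u)/\lambda^2-d-se^u/2.\]
Together with $v\le s(s+1)+2e^{-u}T(-s)$ from Lemma \ref{cut}, this gives the three inequalities. If the right slope at $0$ is $-\lambda<0$, take for $-s$ the largest nonpositive point of $\LL$. Then $\lambda^2v\le u^2+2(1-u)\le2$. Reflection and concavity complete the proof.
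\end{proof}

\medskip
\emph{Proof of Proposition \ref{one}.}

\smallskip
Suppose first that $F(x)=e^u>1$. By reflection we may take $x=-s<0$. By concavity, Lemma \ref{slope} applies with $\lambda=u/s$. Put $H=1-\psi(u)$ and $\vartheta=1-\lambda^2d$. Since $2e^{-u}\le u^2/H$ by \eqref{psi}, we obtain
\begin{equation}\label{mode}
0<H\le\vartheta\le1,\qquad\lambda^2v\le u^2+2e^{-u}(\vartheta-H)\le u^2\vartheta/H.
\end{equation}
Thus $1-G(x)=H\le\min(1,s^2/v)$.

Where $F\le1$ we have $G\ge0$, and where $F=1$ we have $G=1$. It remains to treat $x=t>0$ with $F(t)=e^{-w}$, where $w=\kappa t\in(0,\infty]$. By \eqref{psi}, $1-G(t)\le w^2/2$. If $t\le1$, then $-\kappa$ is the right slope at $0$, and Lemma \ref{slope} gives $w^2/2\le t^2/v$.

For $t>1$ we use the inequality $v-y(y-1)\le2T(y)$, valid for all positive $y\in\LL$. At the first such point it follows from Lemma \ref{cut}, where the maximum is at least $1$. It passes from $y$ to $y+1$: if $v>y(y+1)$, the same lemma gives
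\[T(y+1)=T(y)-yF(y)\ge T(y)\,\frac{v-y(y+1)}{v-y(y-1)},\]
and otherwise there is nothing to prove. If $w=\infty$, then $T(t)=0$ and $v\le t^2$, as required. Otherwise $F(y)\le e^{-\kappa y}$ for $y\ge t$, and \eqref{geo} yields
\[2T(t)\le2e^{-w}(a_\kappa+1)(t+a_\kappa)\le\frac{2G(t)}{\kappa^2}+te^{-w}\Big(1+\frac\kappa4\Big)\le\frac{2G(t)}{\kappa^2}+t.\]
Hence $v\le t^2(1+2G(t)/w^2)\le t^2/(1-G(t))$. \qed

\bigskip
\emph{Proof of Proposition \ref{two}.}

\smallskip
The values $F(-s)$ and $F(t)$ cannot both vanish. Otherwise, with $\ell=s-1$ and $\ell'=t-1$, Lemma \ref{variance} would give $3v\le\ell\ell'+2\ell\ell'/(\ell+\ell')\le st$. Up to reflection, three cases remain.

\medskip
\emph{Case 1: $F(-s)=e^u>1$.} Keep $\lambda,d,H,\vartheta$ from \eqref{mode}. Write $F(t)=e^{-\kappa t}$ with $\lambda\le\kappa\le\infty$, and $B=G(t)$. We first show that
\begin{equation}\label{deficit}
d\ge\int_t^\infty x\big(e^{-\lambda x}-e^{-\kappa x}\big)dx.
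\end{equation}
Let $t'=t$ if $t>1$ and $t'=t-1$ otherwise; in both cases $t'\ge-s$. For $x\ge t'$, the term of $d$ at $x$ is at least $x(e^{-\lambda x}-e^{-\kappa x})=\int_\lambda^\kappa x^2e^{-\mu x}d\mu$. So it suffices to prove that $\sum_{x\ge t'}x^2e^{-\mu x}\ge\int_t^\infty x^2e^{-\mu x}dx$ for all $\mu>0$. With $y=a_\mu(a_\mu+1)$,
\begin{multline*}
e^{\mu t}\Big(\sum_{x\ge t}x^2e^{-\mu x}-\int_t^\infty x^2e^{-\mu x}dx\Big)\\
=t^2\big(a_\mu+1-\mu^{-1}\big)+2t\big(y-\mu^{-2}\big)+2\Big(y\sqrt{y+\tfrac14}-\mu^{-3}\Big)\ge\frac{t^2}2-\frac t6-\frac1{12}.
\end{multline*}
Here we used \eqref{geo} and $\mu^{-6}\le(y+\frac1{12})^3\le(y\sqrt{y+1/4}+\frac1{24})^2$. The lower bound is positive for $t>1$. For $t\le1$ the extra term at $t-1$ adds at least $(1-t)^2$, and $(1-t)^2+t^2/2\ge1/3>t/6+1/12$. This proves \eqref{deficit}.

Let $h=1-\psi(-\lambda t)$. Then \eqref{deficit} reads $\vartheta-h\le(\lambda/\kappa)^2B$, while \eqref{psi} gives $(\lambda/\kappa)^2(1-B)\le h$. Hence $(1-B)(\vartheta-h)\le Bh$, that is, $1-B\le h/\vartheta$.

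Put $\bar s=s/\sqrt v$, $\bar t=t/\sqrt v$ and $c=\sqrt H\le\bar s$. By \eqref{mode}, $\lambda t\le u\bar t\sqrt{\vartheta/H}$ with $\vartheta/H\ge1$. For $z>0$ the function $1-\psi(-z)$ increases and $(1-\psi(-z))/z^2$ decreases. So $h\le(\vartheta/H)(1-\psi(-u\bar t))$. Also $H\le u^2\le H(2-H)$; these inequalities follow from $e^u\ge1+u$ and from $\tanh u\le u$. Therefore
\begin{align*}
1-B\le\frac{u^2\bar t^2}H\int_0^1ye^{-u\bar ty}dy&\le\bar t^2\int_0^1(2-H)y\,e^{-c\bar ty}dy\\
&\le\bar t^2\int_0^1(1-H+Hy)e^{-c\bar ty}dy,
\end{align*}
where the last step uses $\int_0^1(1-2y)e^{-c\bar ty}dy\ge0$. The final expression equals $1+\bar t(1-H)/c-(1+\bar t/c)e^{-c\bar t}$. With $B'=G(-s)=1-H$ and
\[W(z)=e^{z\bar t}\,\frac{\bar tB'+zB}{z+\bar t},\]
this says that $W(c)\ge1$. The derivative of $W$ has the sign of $(z+\bar t)(\bar tB'+zB)-(B'-B)$. It is nonnegative, because $B'-B\le B'(1-B)\le B'\bar t^2$. So $W(\bar s)\ge1$, which is \eqref{twopoint}.

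\medskip
In the other two cases $F(-s)\le1$ and $F(t)=e^{-w}$ with $0\le w<\infty$. Each of the following conditions then implies \eqref{twopoint}:
\begin{itemize}
\item[(a)] $G(-s)\ge e^{-s^2/v}$ and $G(t)\ge e^{-t^2/v}$, by convexity of the exponential;
\item[(b)] $s^2\ge v$ and $w\le r$, since then $sG(t)\ge s(1+r)e^{-r}\ge(s+t)e^{-r}$.
\end{itemize}

\medskip
\emph{Case 2: $0<F(-s),F(t)\le1$.} By reflection assume that $(0,t)$ contains no kink. Then $F(x)=e^{-\lambda x}$ on $[0,t]$, with $0\le\lambda\le\sqrt{2/v}$ by Lemma \ref{slope}. As $\psi(-z)\ge e^{-z^2/2}$ for $z\ge0$, we get $G(t)\ge e^{-t^2/v}$. If $(-s,0)$ contains no kink either, the same argument gives (a).

Otherwise let $-k$ be the kink, so that $n=s-k$ is a positive integer. Let $\mu$ be the slope of $\log F$ to the left of $-k$. It is positive, because $F(-s)\le1\le F(-k)$ and $\mu>-\lambda$. With $z=\mu n$ we have $F(-s)\ge e^{-z}$, so $G(-s)\ge\psi(-z)$.

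Define $\beta\ge0$ by $T(-k)=\beta(k+\beta+1)F(-k)$. Bounding the two expressions of $T(-k)$ by geometric series gives
\[\beta(k+\beta+1)\le a_\mu(k+a_\mu+1),\qquad\beta(k+\beta+1)\le(a_\lambda-k)(a_\lambda+1),\]
the second one for $\lambda>0$. So $\beta\le a_\mu$, and $k+\beta\le a_\lambda$ if $\lambda>0$. Put $x=(k+\beta)(k+\beta+1)$ and $y=\beta(\beta+1)\le x$. Then \eqref{geo} and Lemma \ref{cut} at $-k$ yield
\begin{gather*}
\lambda^2x\le1,\qquad y\le n^2/z^2,\qquad2\beta+1\le n\sqrt{1+4/z^2},\\
v\le x+y=k^2+(2\beta+1)k+2y.
\end{gather*}
If $z\le2$, then $\zeta:=z-\log(1+z)\le\min(z/2,z^2/2)$. Comparing term by term, $\zeta v\le k^2+2kn+n^2=s^2$. Thus $G(-s)\ge e^{-\zeta}\ge e^{-s^2/v}$, and (a) holds. If $z\ge2$, then $x+3y=k^2+(2\beta+1)k+4y\le s^2$. So $v\le s^2$ and $(\lambda v)^2\le(x+y)^2/x\le x+3y\le s^2$. Hence $w=\lambda t\le r$, and (b) holds.

\medskip
\emph{Case 3: $F(-s)=0<F(t)\le1$.} Proposition \ref{one} gives $s^2\ge v$, so by (b) it suffices to prove $w\le r$. For this we may decrease $s$ until $1-s$ is the minimum of the support; the inequalities $s^2\ge v$ and $r<3$ still hold.

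Let $P(x)=x(x+s-1)$, and let $\rho(x)=f(x-1)/f(x)-1$ on the support. The function $\rho$ is nondecreasing, $xP(x)\ge0$ on the support, and $\E P(Z)=v$. Summing by parts, and dropping the nonnegative term just beyond the support,
\begin{equation}\label{parts}
s=\E\big(P(Z+1)-P(Z)\big)=\sum_xP(x)\big(f(x-1)-f(x)\big)\ge\E\big(P(Z)\rho(Z)\big).
\end{equation}
If $(0,t)$ contains no kink, then $P\rho\ge\rho(t)P$ on the support. So $s\ge\rho(t)v$, and $w=t\log(1+\rho(t))\le r$.

Suppose now that the kink is $y\in(0,t)$, and put $n=t-y\ge1$. Then $\rho=\rho_0$ on $(1-s,y]$ and $\rho=\rho_1>\rho_0$ beyond $y$, and
\[w=y\log(1+\rho_0)+n\log(1+\rho_1)\le y\rho_0+n\rho_1.\]
With $J=\E(P(Z){\bf1}_{Z\le y})$, inequality \eqref{parts} becomes
\begin{equation}\label{kink}
r\ge y\rho_0+n\rho_1-(\rho_1-\rho_0)(rJ/s-y).
\end{equation}
Given $Z\le y$, the variable $Z$ has some mean $-m<0$ and variance $v'$. Put $\ell=s-1-m$, $\ell'=y+m$ and $K=\ell+\ell'\ge1$. The conditional mean of $P(Z)$ is $v'-m\ell$. By Lemma \ref{variance} and $\frac{K+2}{3K}\le1$, it is at most $\frac{K+2}{3K}\ell(\ell'-m)$. Hence
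\begin{equation}\label{J}
3J\le y\,(\ell+2\ell/K),\qquad\text{where }\ell+1\le s.
\end{equation}
If $\rho_0\ge0$, then $f$ is nonincreasing on its support, so $2\ell\le K$ and $3J\le sy$. In general $2\ell/K\le2\min(\ell,1)\le(\ell+3)/2$, so $2J\le sy$. Thus \eqref{kink} gives $w\le r$ when $\rho_0\ge0$ or $r\le2$.

Finally, suppose that $\rho_0<0$ and $w>r>2$. Then $\ell\ge\ell'\ge y$. From \eqref{J} and $\ell^2-4\ell\ell'+5\ell'^2\ge0$,
\[3J\le sy+\frac{\ell'(\ell-\ell')}{\ell+\ell'}\le sy+\frac\ell5\le s\Big(y+\frac15\Big).\]
So \eqref{kink} gives $r\ge y\rho_0+(n-\frac15)\rho_1+\frac15\rho_0$. Let $\mu=\log(1+\rho_1)$. Since $n\mu\ge w>2$, we have $\rho_1\ge\mu(1+1/n)$, and hence $(n-\frac15)\rho_1\ge n\mu+\frac35\mu$. Also $n<t<3v/s\le3\sqrt v$, so by Lemma \ref{slope},
\[|\rho_0|\le|\log(1+\rho_0)|\le\sqrt{2/v}<3\sqrt2/n<3\mu.\]
Therefore $r\ge y\rho_0+n\mu\ge w$, a contradiction. \qed

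\end{document}
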